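\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ord}{ord}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}

\title{Symbolic depth functions of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be any field. We prove that a function $\phi$ with positive integer
values has the form $\phi(t)=\depth S/I^{(t)}$, for a monomial ideal $I$ in a
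polynomial ring $S$ over $k$, if and only if it is eventually periodic. This
answers a question of Nguyen and Trung. One needs only $2\max\phi+4$
variables, whatever the period. Moreover, every eventually periodic function
with integer values at least five has the form $\pd I^{(t)}$. Both statements
come from a theorem that prescribes the lower local cohomology of all symbolic
powers simultaneously. For squarefree monomial ideals we obtain a
classification up to an additive constant: some shift $\phi+c$ occurs if and
only if $\phi(t)\le\phi(\lceil t/m\rceil)$ for all $t,m\ge1$. The shift
cannot be bounded independently of $\phi$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $I$ be a homogeneous ideal in a polynomial ring $S$ over a field $k$. By
a theorem of Brodmann \cite{Brodmann}, the function $t\mapsto\depth S/I^t$ is
eventually constant. Herzog and Hibi \cite{HerzogHibi} conjectured that it is
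subject to no other restriction. H\`a, Nguyen, Trung, and Trung \cite{HNTT}
proved this conjecture, using monomial ideals over an arbitrary field.

The \emph{symbolic depth function}
$$
t\longmapsto\depth S/I^{(t)},\qquad t\ge1,
$$
is harder to control. Here $I^{(t)}$ is the intersection of the primary
components of $I^t$ at the minimal primes of $I$, so the function is positive
when $\dim S/I>0$. If $I$ is monomial, its symbolic Rees algebra is Noetherian
\cite{HerzogHibiTrung}, and the function is eventually periodic
\cite{NguyenTrung}. Nguyen and Trung \cite{NguyenTrung} found monomial ideals
for which it does not converge. They also proved that every eventually
periodic positive function is the symbolic depth function of some homogeneous
ideal. Their proof takes generic hyperplane sections, so the resulting ideals
are not monomial and are defined over a purely transcendental extension of
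$k$. They therefore asked whether every such function comes from a
\emph{monomial} ideal over \emph{any} given field
\cite[Introduction]{NguyenTrung}. See \cite{HaTrung} for a survey of this
circle of problems.

Our first main result gives an affirmative answer. By
Theorem~\ref{thm:monomial}, for every field $k$ and every function
$\phi\colon\mathbb Z_{>0}\to\mathbb Z_{>0}$,
$$
\begin{gathered}
\phi\text{ is the symbolic depth function of a monomial ideal over }k\\
\Longleftrightarrow\quad
\phi\text{ is eventually periodic}.
\end{gathered}
$$
In fact, one can prescribe much more than the depth. Given any eventually
periodic sequence $\Sigma_1,\Sigma_2,\ldots$ of pure simplicial complexes of
dimension $D-1\ge1$ on $\{1,\ldots,n\}$, Theorem~\ref{thm:realization}
produces a monomial ideal $I$ in $n+4$ variables with $\dim S/I=D$ and
$$
H^i_\mm(S/I^{(t)})\cong H^i_\mm(k[\Sigma_t])
\qquad\text{for all }i<D\text{ and }t\ge1.
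$$

The number of variables does not depend on the period. This bears on a second
problem in \cite{NguyenTrung}. Nguyen and Trung showed that for each
eventually periodic function $\psi\ge0$ there are a number $c$, depending on
$\psi$, and a homogeneous ideal $I$ with $\pd I^{(t)}=\psi(t)+c$. They asked
for the least such $c$, and related it to the least number of variables needed
for a given symbolic depth function. We do not compute these minima exactly,
but Theorem~\ref{thm:pd} shows that $c=5$ works for every $\psi$. Likewise,
$2\max\phi+4$ variables suffice for $\phi$, while a monomial ideal needs at
least $2\max\phi$ variables if $\phi$ is nonconstant and takes the value one.

Squarefree monomial ideals are more rigid. All symbolic powers of a
Stanley--Reisner ideal are Cohen--Macaulay exactly when the complex is a
matroid \cite{MinhTrung,Varbaro}. This is already forced by one
Cohen--Macaulay symbolic power of exponent at least three \cite{TeraiTrung},
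or by one Cohen--Macaulay quotient $I^{(r)}/I^{(q)}$ with $1\le r<q$ and
$q\ge3$ \cite{HaMinhConormal}. For the depth in general, put
$$
E(s)=\bigcup_{m\ge1}\{t\in\mathbb Z: m(s-1)<t\le ms\}.
$$
Thus $t\in E(s)$ means that $s=\lceil t/m\rceil$ for some $m\ge1$. Nguyen and
Trung \cite[Theorem~2.7]{NguyenTrung} proved that
$$
\depth S/I^{(t)}\le\depth S/I^{(s)}\qquad\text{for }t\in E(s)
$$
whenever $I$ is squarefree; see also Monta\~no--N\'u\~nez-Betancourt
\cite{MontanoNunez} and Seyed Fakhari \cite{SeyedFakhari}. They showed too
that, for a single $s$, the set $E(s)$ cannot be enlarged
\cite[Theorem~2.8]{NguyenTrung}. Further comparisons and examples appear in
\cite{FicarraMoradiMuta,MutaTerai}.

Our second main result treats all exponents and all values together.
Theorem~\ref{thm:squarefree} states that, for
$\phi\colon\mathbb Z_{>0}\to\mathbb N$,
$$
\begin{gathered}
\text{some }\phi+c\text{ is the symbolic depth function of a squarefree
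monomial ideal}\\
\Longleftrightarrow\quad
\phi(t)\le\phi(s)\text{ whenever }t\in E(s).
\end{gathered}
$$
The shift is necessary. For $s\ge3$, the function equal to $c-1$ on $E(s)$ and
to $c$ elsewhere occurs for every $c\ge2s$ and for no $c\le s-3$
(Example~\ref{ex:shift}). We do not determine the least shift in general.

The method comes from the work of H\`a and Minh
\cite{HaMinh,HaMinhConormal}. They compute the local cohomology of a quotient
of two monomial ideals from a pair of degree complexes. They then find one
multidegree in which the larger complex reduces to two stars, and pass to the
link of a maximal common face to obtain low local cohomology. We turn this
obstruction into a construction. We begin with an ideal $A$ whose symbolic
powers are Cohen--Macaulay and add primary components to obtain
$I\subseteq A$. The relative degree complexes of $A^{(t)}/I^{(t)}$ have only
top cohomology, except over one monomial $w_t$ in two auxiliary variables.
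Over $w_t$ the complex of $A^{(t)}$ disappears and $\Sigma_t$ remains. Taking
$\Sigma_t$ to be a union of two simplices prescribes the depth. Two further
ideas are due to Nguyen and Trung \cite{NguyenTrung}: encoding periodicity by
containments between powers of monomial ideals, and detecting $E(s)$ by a
squarefree ideal, as in their Theorem~2.8.

Section~\ref{sec:preliminaries} collects the facts on degree complexes that we
need. Section~\ref{sec:monomial} constructs the monomials $w_t$ and proves the
results on arbitrary monomial ideals. Section~\ref{sec:squarefree} deals with
squarefree ideals.

\section{Preliminaries}\label{sec:preliminaries}

Let $V$ be a finite set, let $S=k[x_i:i\in V]$, and let $\mm$ be the ideal
generated by the variables. We put $[n]=\{1,\ldots,n\}$ and
$\mathbb N=\{0,1,\ldots\}$. For $F\subseteq V$, let
$P_F=(x_i:i\notin F)$ and $x_F=\prod_{i\in F}x_i$. The simplicial complex
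generated by $F_1,\ldots,F_r$ is $\langle F_1,\ldots,F_r\rangle$. For $r=0$
this is the void complex, whose reduced cohomology is zero. Elements of the
ground set of a complex need not be vertices, and cohomology is taken with
coefficients in $k$.

If $I=\bigcap_jQ_j$, where the $Q_j$ are primary monomial ideals with pairwise
incomparable radicals, then
$$
I^{(t)}=\bigcap_jQ_j^t
$$
by \cite[Lemma~3.1]{HerzogHibiTrung}. When the $Q_j$ are prime, the formula
also holds without the incomparability assumption.

For $\ba\in\mathbb Z^V$, let $G_\ba=\{i:a_i<0\}$, let $\ba^+$ have entries
$\max\{a_i,0\}$, and write $\ba(W)=\sum_{i\in W}a_i$ for $W\subseteq V$. The
degree complex of a monomial ideal $J$ is
$$
\Delta_\ba(J)=\{F\subseteq V\setminus G_\ba:
x^\ba\notin JS_{x_{F\cup G_\ba}}\}.
$$
For monomial ideals $J\subseteq A$, the relative Hochster--Takayama formula
\cite[Theorem~3.2]{HaMinh} reads
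\begin{equation}\label{eq:relative}
H^i_\mm(A/J)_\ba\cong
\widetilde H^{i-|G_\ba|-1}\bigl(\Delta_\ba(J),\Delta_\ba(A)\bigr).
\end{equation}
Both sides vanish if $x_{G_\ba}\in\sqrt J$. For $A=S$, the second complex is
void, and \eqref{eq:relative} is Takayama's formula \cite{Takayama}.

The following description of degree complexes is standard; compare
\cite{MinhTrung,NguyenTrung}.

\begin{lemma}\label{lem:degree}
Let $J=\bigcap_{F\in\mathcal F}Q_F$, where each $Q_F$ is a $P_F$-primary
monomial ideal. Then
$$
\Delta_\ba(J)=\bigl\langle F\setminus G_\ba:
F\in\mathcal F,\ G_\ba\subseteq F,\ x^{\ba^+}\notin Q_F\bigr\rangle.
$$
\end{lemma}

\begin{proof}
Let $W\supseteq G_\ba$. If $W\not\subseteq F$, then $Q_FS_{x_W}$ is the unit
ideal. If $W\subseteq F$, then $x^\ba\in Q_FS_{x_W}$ if and only if
$x^{\ba^+}\in Q_F$. The formula follows because localization commutes with
finite intersections.
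\end{proof}

We shall also use the theorem of Minh--Trung \cite{MinhTrung} and Varbaro
\cite{Varbaro}: if $M$ is a matroid complex of rank $D$ with Stanley--Reisner
ideal $I_M$, then $S/I_M^{(t)}$ is Cohen--Macaulay of dimension $D$ for all
$t\ge1$. Relative cohomology will be controlled by the following form of the
usual shelling argument.

\begin{lemma}\label{lem:attach}
Let $\Gamma$ be a simplicial complex, possibly void, and let $F_1,\ldots,F_r$
be sets of cardinality $e$. Assume that, whenever $F'$ is a face of $\Gamma$
or one of the sets $F_l$ with $l\neq j$, there is $v\in F_j\setminus F'$ with
$F_j\setminus\{v\}\in\Gamma$. Then
$$
\widetilde H^i\bigl(\Gamma\cup\langle F_1,\ldots,F_r\rangle,\Gamma\bigr)=0
\qquad\text{for }i\neq e-1.
$$
\end{lemma}

\begin{proof}
Put $R_j=\{v\in F_j:F_j\setminus\{v\}\in\Gamma\}$. A subset of $F_j$ that does
not contain $R_j$ belongs to $\Gamma$. By assumption, a subset of $F_j$ that
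contains $R_j$ is neither a face of $\Gamma$ nor a subset of another $F_l$.
Hence the relative cochain complex is the direct sum of the cochain complexes
of the intervals $\{F:R_j\subseteq F\subseteq F_j\}$. Such a complex is exact
if $R_j\neq F_j$, and it is concentrated in degree $e-1$ if $R_j=F_j$.
\end{proof}

\section{Monomial symbolic depth functions}\label{sec:monomial}

We first encode periodicity in the ring $k[y,z]$, with maximal ideal
$\nn=(y,z)$. For a proper monomial ideal $K$ and a monomial $w$, put
$$
\ord_K(w)=\max\{m\ge0:w\in K^m\}.
$$
Given $p\ge2$, we call a set $T\subseteq\mathbb Z_{>0}$ \emph{$p$-periodic} if
$t\in T\Leftrightarrow t+p\in T$ for all $t>p$. No condition is imposed on
$T\cap[p]$.

\begin{lemma}\label{lem:periodic}
Let $p\ge2$. There are $\nn$-primary monomial ideals $K_1,K_2$ and monomials
$w_t\in K_1^t\cap K_2^t$, $t\ge1$, with the following property. For every
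$p$-periodic set $T$ there is an $\nn$-primary monomial ideal $J_T$ such that:
\begin{enumerate}
\item $\ord_{K_l}(w)\le\ord_{J_T}(w)+p$ for $l=1,2$ and all monomials $w$;
\item every monomial of $K_1^t\cap K_2^t$ other than $w_t$ belongs to $J_T^t$;
\item $w_t\in J_T^{t-1}$, and $w_t\notin J_T^t$ if and only if $t\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=32p$ and $d=2\ell$. For $|b|\le\ell$, $1\le j\le2p$, and
$\varepsilon\in\{2,3\}$, define
$$
g_b=y^{\ell+b}z^{\ell-b},\qquad
h_{j,\varepsilon}=z\,g_{4(j-1)+\varepsilon}.
$$
These monomials have degrees $d$ and $d+1$, respectively. Let
$\mathfrak g=(g_{-4},g_{4p-4})$, and let $\mathfrak h$ be generated by all the
$h_{j,\varepsilon}$. Put $\varepsilon(j)=2$ for $j\le p$ and
$\varepsilon(j)=3$ for $j>p$. We define
\begin{align*}
K_1&=(g_0,h_{1,2},h_{1,3})+\nn^{d+3},\\
K_2&=\mathfrak g+(h_{j,\varepsilon(j)}:j\in[2p])+\nn^{d+3},\\
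J=J_T&=\mathfrak g+(h_{j,\varepsilon(j)}:j\in[2p]\setminus T)
+(h_{j,2}:p<j\le2p)+\nn^{d+2}.
\end{align*}
By generators of these ideals we mean the displayed ones, including the
monomial generators of the powers of $\nn$. Finally, put
$$
w_{t,\varepsilon}=g_0^{t-1}h_{1,\varepsilon}\in K_1^t,
\qquad w_t=w_{t,\varepsilon(t)}.
$$

We claim that
\begin{equation}\label{eq:absorb}
\nn\mathfrak h\subseteq J,\qquad
\nn^{d+3}\mathfrak h\subseteq J^2,\qquad
\mathfrak h^m\subseteq J^m\quad(m\ge2).
\end{equation}
The first two inclusions follow from $\nn^{d+2}\subseteq J$. It suffices to
prove the third for $m=2,3$. A product of $m$ generators of $\mathfrak h$ then
has $y$-exponent at least $m\ell$ and $z$-exponent at least
$m(\ell-8p)\ge(m-1)(\ell+4)$. It is therefore divisible by $g_{-4}^{m-1}$, and
the quotient has degree $d+m\ge d+2$. This proves \eqref{eq:absorb}.

Let $u$ be a product of $t$ generators of $K_2$. By \eqref{eq:absorb}, we have
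$u\in J^t$ unless one factor is a generator of $\mathfrak h$ and all the
others are generators of $\mathfrak g$. In that case, $u\in J^{t-1}$ and
$\nn u\subseteq J^t$. Hence $K_2^t\subseteq J^{t-1}$, which gives (1) for
$l=2$. We also see that every monomial of $K_2^t\setminus J^t$ is equal to
such an exceptional product. In particular, it has degree $dt+1$, and its
$y$-exponent is $2$ or $3$ modulo $4$.

For $l=1$, note that $g_0^p=g_{-4}^{p-1}g_{4p-4}\in J^p$. From a product of
generators of $K_1$, discard at most $p-1$ factors $g_0$, so that their number
becomes divisible by $p$. If exactly one factor is a generator of
$\mathfrak h$, discard it as well. If $m$ factors remain, their product lies
in $J^m$ by \eqref{eq:absorb}. This completes the proof of (1).

The monomials of degree $dt+1$ in $K_1^t$ are $zg_0^t$, $yg_0^t$, $w_{t,2}$,
and $w_{t,3}$. Their $y$-exponents are $0,1,2,3$ modulo $4$, respectively.
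Thus only $w_{t,2}$ and $w_{t,3}$ can lie in
$(K_1^t\cap K_2^t)\setminus J^t$.

Suppose that a product of $t$ generators of $K_2$, or of $J$, divides
$w_{t,\varepsilon}$. It cannot be a product of generators of $\mathfrak g$
alone, because a divisor of $w_{t,\varepsilon}$ of degree $dt$ has
$y$-exponent $\varepsilon$ or $\varepsilon-1$ modulo $4$. Comparing degrees,
we obtain
$$
w_{t,\varepsilon}=h_{j,\varepsilon'}\,g_{-4}^{\,t-1-m}g_{4p-4}^{\,m}
$$
for some $0\le m\le t-1$. This equation is equivalent to
$\varepsilon=\varepsilon'+4(j+pm-t)$, that is, to $\varepsilon'=\varepsilon$
and $t=j+pm$. The last condition itself implies $m\le t-1$. Consequently,
$w_{t,\varepsilon}$ lies in $K_2^t$, respectively $J^t$, if and only if $K_2$,
respectively $J$, has a generator $h_{j,\varepsilon}$ with
$t\in j+p\mathbb N$.

If $t\le p$, this criterion gives $w_{t,3}\notin K_2^t$ and
$w_{t,2}\in K_2^t$, and it shows that $w_{t,2}\in J^t$ exactly when
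$t\notin T$. If $t>p$, choose $j$ with $p<j\le2p$ and $t\in j+p\mathbb N$.
Then $w_{t,2}\in J^t$ and $w_{t,3}\in K_2^t$. Moreover, $w_{t,3}\in J^t$
exactly when $j\notin T$, or equivalently $t\notin T$. In both cases
$w_t\in K_2^t\subseteq J^{t-1}$, and (2) and (3) follow.
\end{proof}

We now place an arbitrary pure complex over each monomial $w_t$.

\begin{theorem}\label{thm:realization}
Let $2\le D\le n$, and let $\Sigma_1,\Sigma_2,\ldots$ be an eventually
periodic sequence of nonvoid simplicial complexes on $[n]$ whose facets all
have cardinality $D$. There is a monomial ideal
$$
I\subseteq S=k[x_1,\ldots,x_{n+2},y,z],
$$
with generators independent of $k$ and with all associated primes of dimension
$D$, such that
$$
H^i_\mm(S/I^{(t)})\cong H^i_\mm(k[\Sigma_t])
\qquad\text{for all }i<D\text{ and }t\ge1
$$
as $S$-modules, where $x_{n+1},x_{n+2},y,z$ act as zero on the
Stanley--Reisner ring $k[\Sigma_t]$. In particular,
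$\depth S/I^{(t)}=\depth k[\Sigma_t]$ for all $t\ge1$.
\end{theorem}

\begin{proof}
Choose $p\ge2$ with $\Sigma_{t+p}=\Sigma_t$ for all $t>p$. We use the notation
of Lemma~\ref{lem:periodic} and put $N=2(p+1)$. Let $\mathcal B_0$ be the
family of $D$-subsets of $[n]$, and let
$$
\mathcal B_l=\{F\cup\{n+l\}:F\subseteq[n],\ |F|=D-1\},\qquad l=1,2.
$$
Write $\overline F=[n+2]\setminus F$. For $F\in\mathcal B_0$, the set
$T(F)=\{t:F\in\Sigma_t\}$ is $p$-periodic. Define
$$
Q_F=
\begin{cases}
J_{T(F)}S+(x_j:j\in\overline F),&F\in\mathcal B_0,\\
K_lS+(x_j^N:j\in\overline F),&F\in\mathcal B_l,\ l=1,2,
\end{cases}
$$
and
$$
A=\bigcap_{F\in\mathcal B_1\cup\mathcal B_2}Q_F,
\qquad
I=A\cap\bigcap_{F\in\mathcal B_0}Q_F.
$$
The $Q_F$ are primary, and their radicals are distinct primes of dimension
$D$. Hence $A^{(t)}$ and $I^{(t)}$ are obtained by replacing each $Q_F$ with
$Q_F^t$.

Fix $t\ge1$ and a multidegree $\ba$. If the entry of $\ba$ at $y$ or $z$ is
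negative, the degree complexes of both ideals are void. We may therefore
assume that $G=G_\ba\subseteq[n+2]$. Write the monomial with exponent $\ba^+$
as $wx^\bc$, where $w\in k[y,z]$ and $\bc\in\mathbb N^{n+2}$, and put
$$
b_j=\lfloor c_j/N\rfloor,\qquad \tau_l=t-\ord_{K_l}(w).
$$
Call $F$ \emph{active} if $G\subseteq F$ and $wx^\bc\notin Q_F^t$. The two
summands of $Q_F$ are generated in disjoint sets of variables, so the second
condition means that
\begin{equation}\label{eq:active}
\begin{aligned}
\bc(\overline F)&<t-\ord_{J_{T(F)}}(w)&&\text{if }F\in\mathcal B_0,\\
\bb(\overline F)&<\tau_l&&\text{if }F\in\mathcal B_l,\ l=1,2.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:degree}, the complex $\Delta_\ba(I^{(t)})$ is generated by
the sets $F\setminus G$ with $F$ active. Its subcomplex
$\Gamma=\Delta_\ba(A^{(t)})$ is generated by those with
$F\in\mathcal B_1\cup\mathcal B_2$.

We first show that
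\begin{equation}\label{eq:A}
H^i_\mm(S/A^{(t)})_\ba=0\qquad\text{for }i<D.
\end{equation}
The family $\mathcal B_1\cup\mathcal B_2$ is the set of bases of the matroid
$M=U_{D-1,n}\oplus U_{1,2}$, a direct sum of uniform matroids. Put
$\tau=\max\{1,\tau_1,\tau_2\}$ and
$$
\bb'=\bb+(\tau-\tau_2)\be_{n+1}+(\tau-\tau_1)\be_{n+2},
$$
where the $\be_j$ are the unit vectors. For $F\in\mathcal B_l$ with $l=1,2$,
we have $\bb'(\overline F)=\bb(\overline F)+\tau-\tau_l$. Thus $F$ is active
exactly when $G\subseteq F$ and $\bb'(\overline F)<\tau$. By
Lemma~\ref{lem:degree}, $\Gamma$ is the degree complex of $I_M^{(\tau)}$ at
the vector obtained from $\bb'$ by setting the entries in $G$ equal to $-1$.
The matroid theorem and Takayama's formula give
$\widetilde H^{i-|G|-1}(\Gamma)=0$ for $i<D$, which proves \eqref{eq:A}.

We next show that
\begin{equation}\label{eq:AI}
H^i_\mm(A^{(t)}/I^{(t)})_\ba=0\qquad\text{for }i<D,\text{ if }w\neq w_t.
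\end{equation}
If $\tau_1,\tau_2\le0$, then $w\in K_1^t\cap K_2^t$. By
Lemma~\ref{lem:periodic}(2), no set is active, and there is nothing to prove.
Assume that at least one $\tau_l$ is positive. If $F\in\mathcal B_0$ is
active, then \eqref{eq:active} and Lemma~\ref{lem:periodic}(1) give
$\bc(\overline F)<\tau_l+p$. Hence
\begin{equation}\label{eq:half}
\bb(\overline F)<\frac{\tau_l+p}{N}\le\frac{\tau_l}{2}
\qquad\text{for each $l$ with }\tau_l\ge1.
\end{equation}

Fix such an $F$, and let $F'\neq F$ be another active set. We claim that there
is $j\in F\setminus F'$ such that $F\setminus\{j\}$ is contained in an active
member of $\mathcal B_1\cup\mathcal B_2$. If
$F'\in\mathcal B_1\cup\mathcal B_2$ and $|F\setminus F'|=1$, then $F'$ itself
is such a member. In the remaining cases we can find $l$ and
$j\in F\setminus F'$ with
$$
\tau_l\ge1\qquad\text{and}\qquad b_j<\tau_l/2.
$$
Indeed, if $F'\in\mathcal B_0$, choose any $l$ with $\tau_l\ge1$ and any
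$j\in F\setminus F'$, and apply \eqref{eq:half} to $F'$. If
$F'\in\mathcal B_l$ with $l\in\{1,2\}$ and $|F\setminus F'|\ge2$, then
$0\le\bb(F\setminus F')<\tau_l$, and we choose $j\in F\setminus F'$ with $b_j$
minimal. Now put $F''=(F\setminus\{j\})\cup\{n+l\}\in\mathcal B_l$. This set
contains $F\cap F'\supseteq G$, and
$$
\bb(\overline{F''})\le\bb(\overline F)+b_j<\tau_l.
$$
So $F''$ is active, which proves the claim.

By the claim, Lemma~\ref{lem:attach} applies to $\Gamma$ and the sets
$F\setminus G$ with $F\in\mathcal B_0$ active. The pair
$(\Delta_\ba(I^{(t)}),\Gamma)$ therefore has no cohomology outside degree
$D-|G|-1$, and \eqref{eq:AI} follows from \eqref{eq:relative}.

Combining \eqref{eq:A} and \eqref{eq:AI} with the exact sequence
$$
0\longrightarrow A^{(t)}/I^{(t)}\longrightarrow S/I^{(t)}
\longrightarrow S/A^{(t)}\longrightarrow0,
$$
we find that, for $i<D$, the module $H^i_\mm(S/I^{(t)})$ is concentrated in
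the $(y,z)$-bidegree of $w_t$. In particular, $y$ and $z$ annihilate it.

Let $R=k[x_1,\ldots,x_{n+2}]$. Since $y$ and $z$ are nilpotent modulo
$I^{(t)}$, local cohomology may be computed with respect to
$(x_1,\ldots,x_{n+2})$. It therefore respects the decomposition of
$S/I^{(t)}$, as an $R$-module, into its $(y,z)$-bihomogeneous components. The
component corresponding to $w_t$ is
$$
R\Big/\bigcap_F\bigl((Q_F^t:w_t)\cap R\bigr).
$$
By Lemma~\ref{lem:periodic}, the ideal $(Q_F^t:w_t)\cap R$ equals
$(x_j:j\in\overline F)$ if $F$ is a facet of $\Sigma_t$, and equals $R$
otherwise. Hence this component is $k[\Sigma_t]$, which gives the asserted
isomorphisms. The equality of depths follows because both rings have dimension
$D$.
\end{proof}

Complexes with two facets are enough to answer the question of Nguyen and
Trung.

\begin{theorem}\label{thm:monomial}
Let $k$ be any field and let $\phi\colon\mathbb Z_{>0}\to\mathbb Z_{>0}$. The
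following conditions are equivalent:
\begin{enumerate}
\item there is a monomial ideal $I$ in a polynomial ring $S$ over $k$ with
$\depth S/I^{(t)}=\phi(t)$ for all $t\ge1$;
\item $\phi$ is eventually periodic.
\end{enumerate}
When they hold and $D=\max\phi$, one can take $S$ to have $2D+4$ variables. If
$D\ge2$ and $\min\phi=1$, every ring $S$ as in \textup{(1)} has at least $2D$
variables.
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is proved in \cite{NguyenTrung}. Assume
(2). If $D=1$, take the ideal generated by five of six variables. If $D\ge2$,
put $n=2D$ and
$$
F=[D],\qquad
F_t=\{1,\ldots,\phi(t)-1\}\cup\{D+\phi(t),\ldots,2D\},\qquad
\Sigma_t=\langle F,F_t\rangle.
$$
Then $|F_t|=D$ and $|F\cap F_t|=\phi(t)-1<D$. The exact sequence
$$
0\longrightarrow k[\Sigma_t]\longrightarrow
k[x_j:j\in F]\oplus k[x_j:j\in F_t]\longrightarrow
k[x_j:j\in F\cap F_t]\longrightarrow0
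$$
shows that $\depth k[\Sigma_t]=\phi(t)$. Theorem~\ref{thm:realization} now
gives (1), with $2D+4$ variables.

For the last assertion, note that each minimal prime of $I$ has dimension at
least $D$, since it is associated to every $I^{(t)}$. Choose $t$ and $\ba$
with $H^1_\mm(S/I^{(t)})_\ba\neq0$. By Lemma~\ref{lem:degree}, all facets of
$\Delta_\ba(I^{(t)})$ have at least $D-|G_\ba|$ elements. As $D\ge2$,
Takayama's formula forces $G_\ba=\emptyset$ and shows that this complex is
disconnected. It thus has two disjoint facets, each with at least $D$
elements.
\end{proof}

A different choice of complexes keeps the height fixed and prescribes the
projective dimension.

\begin{theorem}\label{thm:pd}
Let $k$ be any field and let $\psi\colon\mathbb Z_{>0}\to\mathbb N$ be
eventually periodic. There is an unmixed monomial ideal $I$ of height six in a
polynomial ring over $k$ such that
$$
\pd I^{(t)}=\psi(t)+5\qquad\text{for all }t\ge1.
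$$
\end{theorem}

\begin{proof}
Put $n=2\max\psi+4$ and $D=n-2$. Let $\Sigma_t$ be the complex on $[n]$ with
Stanley--Reisner ideal
$$
\bigcap_{j=1}^{\psi(t)+1}(x_{2j-1},x_{2j})
=\prod_{j=1}^{\psi(t)+1}(x_{2j-1},x_{2j}).
$$
Its facets have $D$ elements. The minimal free resolution of this ideal is the
tensor product of those of its factors, so it has length $\psi(t)+1$. Hence
$\depth k[\Sigma_t]=n-\psi(t)-2$. The ideal given by
Theorem~\ref{thm:realization} has height $n+4-D=6$, and the
Auslander--Buchsbaum formula yields
$\pd I^{(t)}=(n+4)-(n-\psi(t)-2)-1=\psi(t)+5$.
\end{proof}

Since the construction does not involve the field, it also prescribes the
exponents at which the characteristic matters.

\begin{example}\label{ex:characteristic}
Let $T\subseteq\mathbb Z_{>0}$ be eventually periodic. For $t\in T$, let
$\Sigma_t$ be the six-vertex triangulation of the real projective plane, which
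is Cohen--Macaulay exactly when $\operatorname{char}k\neq2$. For $t\notin T$,
let $\Sigma_t=\langle\{1,2,3\}\rangle$. We obtain a monomial ideal $I$ in ten
variables such that
$$
S/I^{(t)}\text{ is not Cohen--Macaulay}
\quad\Longleftrightarrow\quad
\operatorname{char}k=2\text{ and }t\in T.
$$
\end{example}

\section{Squarefree symbolic depth functions}\label{sec:squarefree}

Let $\mathcal P$ be a family of subsets of the index set $V$ of the variables,
and let $I=\bigcap_{P\in\mathcal P}(x_v:v\in P)$. Given $\ba\in\mathbb Z^V$
and $t\ge1$, call $P$ \emph{light} if $P\cap G_\ba=\emptyset$ and $\ba(P)<t$.
Lemma~\ref{lem:degree} becomes
\begin{equation}\label{eq:light}
\Delta_\ba(I^{(t)})=
\langle V\setminus(P\cup G_\ba):P\in\mathcal P\text{ is light}\rangle.
\end{equation}
We note that $E(1)=\mathbb Z_{>0}$, that $E(2)=\{2,3,\ldots\}$, and that
$E(s)$ contains all integers $t>(s-1)^2$.

Fix integers $3\le s\le N$ and put $q=2N$. Let $V(s)$ be the disjoint union
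$$
V(s)=X_1\sqcup\cdots\sqcup X_s\sqcup\{u_1,\ldots,u_q\}\sqcup Z,
\qquad |X_j|=s-1,\quad |Z|=N,
$$
and put $X_j=\emptyset$ for $s<j\le q$. The \emph{long sets} of $V(s)$ are the
$q$ sets $X_j\cup\{u_j\}\cup Z$. The \emph{short sets} are those obtained by
choosing one element from each of $X_1,\ldots,X_s,Z$. These sets detect
$E(s)$, in the spirit of \cite[Theorem~2.8]{NguyenTrung}. The set $Z$ will
allow us to combine several values of $s$ and to fix the depth at all other
exponents.

\begin{lemma}\label{lem:detect}
Let $t\ge1$. There is $\bb\in\mathbb N^{V(s)}$ for which all long sets and no
short sets are light if and only if $t\in E(s)$. In this case one can choose
$\bb$ with $\bb(V(s))=q(t-1)$.
\end{lemma}

\begin{proof}
Suppose that $m(s-1)<t\le ms$. Give weight $m$ to each element of each $X_j$
and weight zero to each element of $Z$. Choose the weights of the $u_j$ so
that every long set has weight $t-1$. The short sets then have weight
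$ms\ge t$, and the total weight is $q(t-1)$.

Conversely, given $\bb$, put $m=\max_{j\le s}\min_{v\in X_j}b_v$ and
$\beta=\min_{v\in Z}b_v$. Some long set has weight at least $m(s-1)+N\beta$,
and some short set has weight at most $ms+\beta$. Therefore
$$
m(s-1)+N\beta<t\le ms+\beta.
$$
If $\beta=0$, this says that $t\in E(s)$. If $\beta\ge1$, it gives
$m>(N-1)\beta\ge s-1$. Then $t>(s-1)^2$, so again $t\in E(s)$.
\end{proof}

\begin{proposition}\label{prop:two-values}
Let $s_1,\ldots,s_r\ge3$, where $r\ge1$, and put
$U=E(s_1)\cup\cdots\cup E(s_r)$ and $q=2\max_ls_l$. There is a squarefree
monomial ideal $I$ in a polynomial ring $S$ over $k$ with
$$
\depth S/I^{(t)}=
\begin{cases}
q-1,&t\in U,\\
q,&t\notin U.
\end{cases}
$$
\end{proposition}

\begin{proof}
Put $N=\max_ls_l$ and form the sets $V_l=V(s_l)$, using the same $Z$ and the
same $u_1,\ldots,u_q$ for every $l$. Let
$$
V=V_1\times\cdots\times V_r\times[q],\qquad S=k[x_v:v\in V].
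$$
Let $\mathcal P$ consist of the preimages of all long and short sets under the
projections $V\to V_l$. We again call these preimages long and short, and we
write $\mathcal L_l$ for the family of the $q$ long members coming from $V_l$.
A vector in $\mathbb N^V$ has a \emph{marginal} on $V_l$, obtained by summing
over the fibers of the projection. Put
$$
A=\bigcap_{P\in\mathcal P}(x_v:v\in P).
$$

Suppose that $H^i_\mm(S/A^{(t)})_\ba\neq0$ for some $i<q$. We claim that
$i=q-1$ and $t\in U$. Takayama's formula gives $|G_\ba|\le i<q$. If $G_\ba$
contains a point $v$, there is thus a point $v'\notin G_\ba$ that differs from
$v$ only in the last coordinate. Every light set avoids $v$, and hence avoids
$v'$. By \eqref{eq:light}, the complex $\Delta_\ba(A^{(t)})$ is void or a cone
with apex $v'$, a contradiction. Therefore $\ba\in\mathbb N^V$.

The complex $\Delta_\ba(A^{(t)})$ is now the union of the nonempty simplices
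$V\setminus P$ with $P$ light. By the nerve theorem
\cite[Theorem~10.6]{Bjorner}, it is homotopy equivalent to the complex
$\mathcal N$ whose faces are the families of light sets that do not cover $V$.
A subfamily of $\mathcal P$ covers the product $V$ if and only if, for some
$l$, its members coming from $V_l$ cover $V_l$. The long sets cover $V_l$, and
$u_j$ lies only in the $j$th long set. Thus a subfamily covers $V$ if and only
if it contains some $\mathcal L_l$.

The families $\mathcal L_l$ are pairwise disjoint. As $\mathcal N$ is neither
void nor a cone, the light sets must form the union of $e\ge1$ of these
families. Then $\mathcal N$ is the join of $e$ boundaries of
$(q-1)$-simplices, which is a sphere of dimension $e(q-1)-1$. Hence
$i=e(q-1)$, so $e=1$ and $i=q-1$. If $\mathcal L_l$ is the family of light
sets, Lemma~\ref{lem:detect}, applied to the marginal of $\ba$ on $V_l$, gives
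$t\in E(s_l)$. This proves the claim.

Conversely, let $t\in E(s_l)$. Choose a vector on $V_l$ of total weight
$q(t-1)$ as in Lemma~\ref{lem:detect}. Since $t\ge3$, we have $q(t-1)\ge Nt$.
On each other factor $V_{l'}$ we can therefore choose a nonnegative integer
vector of total weight $q(t-1)$ whose entries on $Z$ are all at least $t$.
Write each of these $r$ vectors as a list of $q(t-1)$ elements, with
repetitions, and match the lists term by term. This produces
$\ba_t\in\mathbb N^V$ with the chosen marginals, which we take to be supported
on points with last coordinate $q$. Every long or short set of $V_{l'}$ meets
$Z$, so the light sets for $\ba_t$ are precisely the members of
$\mathcal L_l$. Hence
\begin{equation}\label{eq:sphere}
\widetilde H^{q-2}\bigl(\Delta_{\ba_t}(A^{(t)})\bigr)\neq0.
\end{equation}

It remains to bring the depth down to $q$ outside $U$. Put $Y=Y_1\cup Y_2$,
where
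$$
Y_1=\{(\zeta,\ldots,\zeta,1):\zeta\in Z\},\qquad
Y_2=\{(u_1,\ldots,u_1,j):j\in[N]\},
$$
and let $I=A\cap P_Y$. Every long member of $\mathcal P$ contains $Y_1$. Every
short member meets $Y$ in exactly one point, and this point lies in $Y_1$. In
particular, $P_Y$ is a minimal prime of $I$, so
$\depth S/I^{(t)}\le|Y|=q$ for all $t$.

We show that $H^i_\mm(A^{(t)}/I^{(t)})=0$ for $i<q$. Fix
$\ba\in\mathbb Z^V$, and write $G=G_\ba$ and $\Gamma=\Delta_\ba(A^{(t)})$. We
have $\Delta_\ba(I^{(t)})=\Gamma$ unless
\begin{equation}\label{eq:Y}
G\subseteq Y\qquad\text{and}\qquad\ba(V\setminus Y)<t.
\end{equation}
Assume \eqref{eq:Y}, so that
$\Delta_\ba(I^{(t)})=\Gamma\cup\langle Y\setminus G\rangle$. By
\eqref{eq:relative} and Lemma~\ref{lem:attach}, it suffices to find, for every
light $P\in\mathcal P$, a point $v\in Y\cap P$ with
$Y\setminus(G\cup\{v\})\in\Gamma$.

If $P$ is short, take the unique point of $Y\cap P$. Suppose that
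$P\in\mathcal L_l$. Since $Y_1\subseteq P$, we have $G\subseteq Y_2$, so $G$
avoids every short set. Let $\bb$ be the marginal of $\ba^+$ on $V_l$. Then
$\bb(Z)<t$ because $P$ is light, and $\bb(X_1\cup\cdots\cup X_{s_l})<t$ by
\eqref{eq:Y}. Each of $X_1,\ldots,X_{s_l},Z$ has at least two elements.
Choosing an element of least weight in each of them gives a short set of
weight less than $t/2+t/2=t$. Its preimage is light and meets $Y$ in a single
point $v\in Y_1\subseteq P$, as required.

Consequently, $H^i_\mm(S/I^{(t)})$ embeds in $H^i_\mm(S/A^{(t)})$ for $i<q$.
By the first claim, $\depth S/I^{(t)}\ge q-1$ for all $t$, and
$\depth S/I^{(t)}=q$ for $t\notin U$. For $t\in U$, the vector $\ba_t$
vanishes on $Y$, so $\ba_t(V\setminus Y)=q(t-1)\ge t$. Thus
$\Delta_{\ba_t}(I^{(t)})=\Delta_{\ba_t}(A^{(t)})$, and \eqref{eq:sphere} gives
$H^{q-1}_\mm(S/I^{(t)})\neq0$.
\end{proof}

The classification follows by decomposing a function according to its sublevel
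sets.

\begin{theorem}\label{thm:squarefree}
Let $k$ be any field and let $\phi\colon\mathbb Z_{>0}\to\mathbb N$. The
following conditions are equivalent:
\begin{enumerate}
\item $\phi(t)\le\phi(s)$ whenever $t\in E(s)$;
\item for some integer $c$, the function $\phi+c$ is the symbolic depth
function of a squarefree monomial ideal over $k$;
\item the same holds for every sufficiently large integer $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Adjoining a variable to the ring raises every depth by one, so (2) and (3) are
equivalent. The implication $(2)\Rightarrow(1)$ is
\cite[Theorem~2.7]{NguyenTrung}. Indeed, if $m(s-1)<t\le ms$, then
\eqref{eq:light} gives $\Delta_{m\ba}(I^{(t)})=\Delta_\ba(I^{(s)})$ for all
$\ba$.

Assume (1). If $\phi$ is constant, a principal ideal generated by a variable
gives (2). Otherwise, put $U_j=\{t:\phi(t)\le j\}$ for
$\min\phi\le j<\phi(1)$. Since $\phi(t)\le\phi(1)$ for all $t$, we have
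$$
\phi=\phi(1)-\sum_j\mathbf 1_{U_j},
$$
where $\mathbf 1_{U_j}$ is the indicator function of $U_j$. Each $U_j$ is
nonempty, does not contain $1$, and is the union of the sets $E(s)$ with
$s\in U_j$. These sets are cofinite, so finitely many of them suffice.

For every $j$ there is a nonzero proper squarefree monomial ideal
$I_j\subseteq S_j$ whose symbolic depth function is $q_j-\mathbf 1_{U_j}$ for
some integer $q_j$. If $2\notin U_j$, this is
Proposition~\ref{prop:two-values}. If $2\in U_j$, then $U_j=\{2,3,\ldots\}$,
and we take the Stanley--Reisner ideal of the path
$\langle\{1,2\},\{2,3\},\{3,4\}\rangle$. This path is connected, so the depth
is two for $t=1$. For $t\ge2$, the degree complex at $(t-1)(\be_1+\be_4)$ is
$\langle\{1,2\},\{3,4\}\rangle$, so the depth is one.

Take the $S_j$ in disjoint sets of variables, let $S$ be their tensor product,
and put $I=\bigcap_jI_jS$. Then
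$$
I^{(t)}=\bigcap_jI_j^{(t)}S\cong\bigotimes_jI_j^{(t)}.
$$
Depth is additive under tensor products over $k$. Therefore
$$
\depth S/I^{(t)}+1=\sum_j\bigl(\depth S_j/I_j^{(t)}+1\bigr)
=\sum_j(q_j+1)-\phi(1)+\phi(t),
$$
which proves (2).
\end{proof}

When $\depth S/I$ is small, there are further inequalities. They account for
the shift in Theorem~\ref{thm:squarefree}.

\begin{proposition}\label{prop:extra}
Let $I\subsetneq S$ be a nonzero squarefree monomial ideal. For all $s\ge1$
and $m>\depth S/I$,
$$
\depth S/I^{(ms+1)}\le\depth S/I^{(s)}.
$$
\end{proposition}

\begin{proof}
Let $I$ be the Stanley--Reisner ideal of $\Delta$, and put $d=\depth S/I$.
Then $\Delta$ has a nonface $W$ with $|W|\le d+1$. Otherwise, for $|G|\le d$,
the link of $G$ would contain all subsets of $V\setminus G$ with at most
$d+1-|G|$ elements. It would have no reduced cohomology in degrees below
$d-|G|$, and Hochster's formula would give $\depth S/I>d$.

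Given $\ba\in\mathbb Z^V$, put
$\ba'=m\ba+\sum_{v\in W\setminus G_\ba}\be_v$, so that $G_{\ba'}=G_\ba$. Let
$P$ index the variables of a minimal prime of $I$, with
$P\cap G_\ba=\emptyset$. Then $\ba'(P)=m\ba(P)+|P\cap W|$ and
$1\le|P\cap W|\le m$. Hence $\ba'(P)<ms+1$ if and only if $\ba(P)<s$. By
\eqref{eq:light}, we get $\Delta_{\ba'}(I^{(ms+1)})=\Delta_\ba(I^{(s)})$, and
Takayama's formula completes the proof.
\end{proof}

\begin{example}\label{ex:shift}
Let $s\ge3$, and consider the function $c-\mathbf 1_{E(s)}$. By
Proposition~\ref{prop:two-values}, it is the symbolic depth function of a
squarefree monomial ideal for $c=2s$, and hence for all $c\ge2s$.

Suppose that it is the symbolic depth function of a squarefree monomial ideal
$I$ for some $c\le s-3$. Then $\depth S/I=c$, and
Proposition~\ref{prop:extra} applies with $m=s-2$. It gives
$\depth S/I^{(t)}\le c-1$ for $t=(s-2)s+1=(s-1)^2$. But this $t$ lies strictly
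between the intervals with $m=s-2$ and $m=s-1$ in the definition of $E(s)$, so
the depth should be $c$. This contradiction shows that the least admissible
$c$ satisfies
$$
s-2\le c\le2s.
$$
By Theorem~\ref{thm:monomial}, the value $c=2$ is nevertheless attained, for
every $s$, by a monomial ideal in eight variables.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bjorner}
A. Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics,
Elsevier, 1995, 1819--1872.

\bibitem{Brodmann}
M. Brodmann, \emph{The asymptotic nature of the analytic spread}, Math. Proc.
Cambridge Philos. Soc. \textbf{86} (1979), 35--39.

\bibitem{FicarraMoradiMuta}
A. Ficarra, S. Moradi, and Y. Muta, \emph{Regularity, depth and Serre depth of
symbolic powers of complementary edge ideals}, arXiv:2610.23224.

\bibitem{HaMinh}
T. H. H\`a and N. C. Minh, \emph{Relative Hochster--Takayama formula and
Cohen--Macaulay monomial ideal quotients}, arXiv:2601.20233.

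\bibitem{HaMinhConormal}
T. H. H\`a and N. C. Minh, \emph{Cohen-Macaulay higher conormal and K\"ahler
differential modules of squarefree monomial ideals}, arXiv:2609.18071.

\bibitem{HNTT}
H. T. H\`a, H. D. Nguyen, N. V. Trung, and T. N. Trung, \emph{Depth functions
of powers of homogeneous ideals}, Proc. Amer. Math. Soc. \textbf{149} (2021),
1837--1844.

\bibitem{HaTrung}
H. T. H\`a and N. V. Trung, \emph{Depth functions and symbolic depth functions
of homogeneous ideals}, arXiv:2106.08203.

\bibitem{HerzogHibi}
J. Herzog and T. Hibi, \emph{The depth of powers of an ideal}, J. Algebra
\textbf{291} (2005), 534--550.

\bibitem{HerzogHibiTrung}
J. Herzog, T. Hibi, and N. V. Trung, \emph{Symbolic powers of monomial ideals
and vertex cover algebras}, Adv. Math. \textbf{210} (2007), 304--322.

\bibitem{MinhTrung}
N. C. Minh and N. V. Trung, \emph{Cohen--Macaulayness of monomial ideals and
symbolic powers of Stanley--Reisner ideals}, Adv. Math. \textbf{226} (2011),
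1285--1306.

\bibitem{MontanoNunez}
J. Monta\~no and L. N\'u\~nez-Betancourt, \emph{Splittings and symbolic powers
of square-free monomial ideals}, arXiv:1809.02308.

\bibitem{MutaTerai}
Y. Muta and N. Terai, \emph{Symbolic depth functions of edge ideals via local
graph structure}, arXiv:2610.39630.

\bibitem{NguyenTrung}
H. D. Nguyen and N. V. Trung, \emph{Depth functions of symbolic powers of
homogeneous ideals}, Invent. Math. \textbf{218} (2019), 779--827;
arXiv:1907.06468.

\bibitem{SeyedFakhari}
S. A. Seyed Fakhari, \emph{Stability of depth and Stanley depth of symbolic
powers of squarefree monomial ideals}, arXiv:1812.03742.

\bibitem{Takayama}
Y. Takayama, \emph{Combinatorial characterizations of generalized
Cohen--Macaulay monomial ideals}, Bull. Math. Soc. Sci. Math. Roumanie (N.S.)
\textbf{48} (2005), 327--344.

\bibitem{TeraiTrung}
N. Terai and N. V. Trung, \emph{Cohen--Macaulayness of large powers of
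Stanley--Reisner ideals}, Adv. Math. \textbf{229} (2012), 711--730.

\bibitem{Varbaro}
M. Varbaro, \emph{Symbolic powers and matroids}, Proc. Amer. Math. Soc.
\textbf{139} (2011), 2357--2366.

\end{thebibliography}

\end{document}
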